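\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{times}

\title[The global existence threshold for magnetic relaxation]{On the global existence threshold for Moffatt's magnetic relaxation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\p{\partial}
\def\eps{\varepsilon}
\def\les{\lesssim}
\renewcommand*{\div}{\ensuremath{\mathrm{div\,}}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\kato}[1]{[\![#1]\!]}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Proj}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\Min}{M^{\rm in}}
\newcommand{\Mout}{M^{\rm out}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
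\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Moffatt's magnetic relaxation equations on $\TT^3$ are known to be globally well-posed when the regularization parameter satisfies $\gamma\geq 5/2$. We show that this exponent is sharp. For every $2<\gamma<5/2$ we construct a finite energy solution with $C^{1,\alpha}$ velocity, in a subcritical class where the equations are locally well-posed, which blows up in finite time. For $1<\gamma\leq 2$ we obtain blowup in a critical class. The initial magnetic fields are smooth away from one point, but unbounded. We also construct a global smooth solution whose $L^p$ norm is unbounded in time for every $p>2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stationary solutions of the Euler equations are the critical points of the energy among the vector fields obtained from a given one by volume preserving diffeomorphisms. This observation of Arnold~\cite{Arnold74} is one of the starting points of topological hydrodynamics~\cite{ArnoldKhesin}. Moffatt~\cite{Moffatt85,Moffatt21} proposed to find such critical points dynamically: one freezes a magnetic field into a fluid, and lets the Lorentz force do work against friction. The topology of the field is guaranteed to survive only as long as the flow of the fluid is regular. Thus, the first question about {\em magnetic relaxation} is whether it can form singularities.

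We study this question for the magnetic relaxation equations (MRE) in the form given by Beekie, Friedlander, and Vicol~\cite{BFV},
\begin{subequations}
\label{eq:MRE}
\begin{align}
\p_t B+u\cdot\nabla B&=B\cdot\nabla u\,,\\
u&=(-\Delta)^{-\gamma}\Proj\,\div(B\otimes B)\,,\label{eq:law}\\
\div B&=0\,,
\end{align}
\end{subequations}
on $\TT^3=[-\pi,\pi]^3$. Here $\Proj$ is the Leray projector and $\gamma\geq0$ is the regularization parameter. Solutions satisfy
\begin{align}
\frac12\frac{d}{dt}\norm{B}_{L^2}^2=-\norm{u}_{\dot H^\gamma}^2\,,
\label{eq:energy}
\end{align}
and the energy is invariant under the scaling $B\mapsto r^{1-\gamma}B(x/r,t)$ precisely when $\gamma=5/2$.

In~\cite{BFV} it was proven that smooth solutions are global for $\gamma>5/2$, and it was asked (Question Q1) whether singularities form for smaller $\gamma$. Bae, Kwon, and Shin~\cite{BKS} and Tan~\cite{Tan} established global regularity at $\gamma=5/2$. Tan's theorem also covers rough data: all of $L^2$ when $\gamma>5/2$, and $L^p$ with $p>2$ when $\gamma=5/2$. Below this exponent there are Brenier's dissipative solutions in two dimensions~\cite{Brenier}, and stability results near special equilibria~\cite{BFV,MN}. For related models we refer to~\cite{CP,CL}. We are not aware of a published blowup result for \eqref{eq:MRE} with $\gamma>1$.

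In this paper we show that the threshold $\gamma=5/2$ cannot be lowered, in classes of data for which \eqref{eq:MRE} has a unique local solution with Lipschitz velocity. We stress that our data are unbounded near one point. Question Q1 for $C^\infty$ data is not settled here.

\subsection{Motivation behind the construction}
Consider a hyperbolic stagnation point surrounded by weak magnetic structures which live on well separated scales. Each structure is deformed by the strain of the larger ones, and adds to the strain felt by the smaller ones. The dominance of this linear strain underlies the works of Kiselev and \v{S}ver\'ak~\cite{KS}, Bourgain and Li~\cite{BL}, and Elgindi~\cite{Elgindi} on the Euler equations. C\'ordoba, Mart\'inez-Zoroa, and Zheng~\cite{CMZ} used it to build a singularity out of infinitely many nested bubbles. We borrow this framework. The recent blowup constructions from smooth data~\cite{ABC,Dai,Zheng} rely instead on the growth of high frequency waves, and we do not use them.

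In those nested constructions each structure reinforces the strain. For \eqref{eq:MRE} with $\gamma$ near $5/2$ the opposite happens, since magnetic tension resists the flow that stretches the field. Our singularity comes from the way in which it resists. A thin {\em needle} of magnetic stress, spread over many scales, does not merely cancel its own growth rate. It overshoots, and nearly {\em reverses} this rate on all smaller scales. On the plane of trace free diagonal matrices, a needle therefore acts on the strain as a reflection. This reflection is {\em oblique}, because the needle is carried toward the origin while it is being stretched. A cyclic product of oblique reflections, with the needles placed on the three coordinate axes in turn, has an eigenvalue $\lambda>1$. The strain thus grows geometrically from one needle to the next, and becomes infinite in finite time.

\subsection{Main Results}
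Throughout, $\sigma=5-2\gamma$ for $\gamma<5/2$. The scale invariant bound for the magnetic energy in a ball of radius $r$ is $r^\sigma$.

In Section~\ref{sec:local} we prove local existence and uniqueness for all $\gamma>1$, when $|B_0|^2$ lies in a scale invariant Kato class (Theorem~\ref{thm:local}). This includes the subcritical Morrey condition
\begin{align}
\int_{|y-x|<r}|B_0(y)|^2dy\les r^{\sigma+\alpha}\,,\qquad 0<\alpha<1\,,
\label{eq:morrey}
\end{align}
under which the velocity is $C^{1,\alpha}$. In Section~\ref{sec:global} we record that for $\gamma\geq5/2$ all Morrey data give global solutions.

Section~\ref{sec:blowup} contains our main result, Theorem~\ref{thm:main}: for every $2<\gamma<5/2$ there is a datum satisfying \eqref{eq:morrey}, and smooth away from the origin, whose solution blows up in finite time.

In Section~\ref{sec:critical} we treat $1<\gamma\leq2$, where we obtain blowup in the Kato class (Theorem~\ref{thm:critical}). Hence blowup occurs for every $1<\gamma<5/2$.

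In Section~\ref{sec:Lp} we turn to $C^\infty$ data and to the question, raised in~\cite[Section 7.2]{BFV}, of whether some $L^p$ norm with $p>2$ stays bounded as $t\to\infty$. Theorem~\ref{thm:Lp} shows that in general none does, even in the globally well-posed range. We close with open problems in Section~\ref{sec:open}.

\section{Local existence in Kato and Morrey spaces for all $\gamma>1$}
\label{sec:local}

By a {\em stress} we mean a finite measure $M$ on $\TT^3$ with values in the non-negative symmetric matrices, and we write $|M|={\rm tr}\,M$. The main example is $M=B\otimes B$. Set
\[
U[M]=(-\Delta)^{-\gamma}\Proj\,\div M=H*M\,,\qquad \nabla U[M]=K*M\,.
\]
For $1<\gamma<5/2$, Poisson summation (see~\cite[Chapter VII]{SW}) shows that $K$ is smooth away from the origin. Near the origin it differs by a smooth function from the kernel $K_0$ of the same operator on $\RR^3$, which is homogeneous of degree $-\sigma$. In particular
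\begin{align}
|\nabla^nH(x)|+|\nabla^nK(x)|\leq C_n|x|^{-\sigma-n}\,,\qquad n\geq0\,.
\label{eq:kernel}
\end{align}
For $\gamma\geq5/2$ the bound \eqref{eq:kernel} holds with any $\sigma\in(0,1)$, and in this case $\sigma$ denotes any such number. Define
\[
\kato{M}=\sup_x\int\frac{d|M|(y)}{|x-y|^{\sigma}}\,,\qquad
\norm{M}_\theta=\sup_{x,r}\,r^{-\theta}|M|(\{|y-x|<r\})\,.
\]
We say that $M$ is of {\em Kato class} if the part of the first integral over $|x-y|<r$ tends to $0$ with $r$, uniformly in $x$. In that case $U[M]\in C^1$ and $\norm{\nabla U[M]}_{L^\infty}\les\kato{M}$. If $\norm{M}_{\sigma+\alpha}<\infty$ with $0<\alpha<1$, a dyadic decomposition shows that $M$ is of Kato class and that $U[M]\in C^{1,\alpha}$.

For a $C^1$ diffeomorphism $X$, let $X\cdot M$ be the push-forward by $X$ of the measure $\nabla X\,M\,\nabla X^T$. This action preserves the Kato class, and it changes $\kato{M}$ and $\norm{M}_\theta$ by at most a power of the bi-Lipschitz constant of $X$. A {\em strong solution} with initial stress $M_0$ is a family of $C^1$ diffeomorphisms, continuous in time, such that
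\begin{align}
\p_tX=u\circ X\,,\qquad u=U[M(t)]\,,\qquad M(t)=X(t)\cdot M_0\,,\qquad X(0)={\rm id}\,.
\label{eq:lagrangian}
\end{align}
The maps $X(t)$ preserve volume. If $M_0=B_0\otimes B_0$ with $B_0\in L^2$ divergence free, then $M=B\otimes B$ for the frozen field $B\circ X=\nabla X\,B_0$. The pair $(B,u)$ then solves \eqref{eq:MRE} in the sense of distributions and satisfies \eqref{eq:energy}. Singular measures $M_0$ only appear as an intermediate step.

\begin{theorem}[\bf Local existence]
\label{thm:local}
Let $\gamma>1$ and let $M_0$ be of Kato class. There is a unique strong solution on a maximal interval $[0,T_*)$, with $T_*\gtrsim\kato{M_0}^{-1}$. If $T_*<\infty$, then $\int_0^{T_*}\norm{\nabla u}_{L^\infty}dt=\infty$. If $\norm{M_0}_{\sigma+\alpha}<\infty$ with $0<\alpha<1$, then $u\in L^\infty_{\rm loc}([0,T_*);C^{1,\alpha})$. Moreover, for all $n\geq1$,
\begin{align}
\norm{(\p_t^n\nabla X)(\nabla X)^{-1}}_{L^\infty}\leq C_n\kato{M(t)}^n\,.
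\label{eq:time:derivatives}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We view \eqref{eq:lagrangian} as an ODE, in the spirit of~\cite{EM}. Let $Z={\rm id}+z$ with $\norm{\nabla z}_{L^\infty}<1/2$. Then
\begin{align}
(\nabla U[Z\cdot M])(Z(x))=\int K(Z(x)-Z(y)):\nabla Z(y)\,dM(y)\,\nabla Z(y)^T\,,
\label{eq:vector:field}
\end{align}
and the same formula with $H$ gives $U[Z\cdot M]\circ Z$. Each variation in $z$ that falls on the kernel produces a difference $\delta z(x)-\delta z(y)$, which is at most $\norm{\nabla\delta z}_{L^\infty}|x-y|$. By \eqref{eq:kernel} and the Kato condition, $Z\mapsto U[Z\cdot M]\circ Z$ is therefore a smooth map from this subset of $C^1$ to $C^1$. Its derivative of order $n$ is bounded by $C_n\kato{M}$. Picard's theorem gives existence, uniqueness, and the lower bound on $T_*$. Restarting the ODE at time $t$ gives \eqref{eq:time:derivatives}. Finally, $\kato{M(t)}$ and $\norm{M(t)}_\theta$ grow at most by the factor $\exp(C\int_0^t\norm{\nabla u}_{L^\infty})$, which implies the remaining claims.
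\end{proof}

\begin{lemma}[\bf Stability]
\label{lem:stability}
Let $M_0$ be of Kato class. Suppose that on $[0,T]$ the flows $X,Y$ start at the identity and solve
\[
\p_tX=(U[X\cdot M_0]+f)\circ X\,,\qquad \p_tY=(U[Y\cdot M_0]+g)\circ Y\,.
\]
Let $\Lambda\geq1+\int_0^T\kato{X\cdot M_0}dt$ and $\eps=\int_0^T(\norm{\nabla f}_{L^\infty}+\norm{\nabla g}_{L^\infty})dt$. There is a constant $C$ such that if $\eps\leq e^{-2C\Lambda}$, then $\zeta=\norm{\nabla Y(\nabla X)^{-1}-{\rm Id}}_{L^\infty}\leq e^{C\Lambda}\eps$, and
\begin{align}
\kato{Y\cdot M_0}\leq(1+C\zeta)\kato{X\cdot M_0}\,,\qquad
\norm{\nabla U[Y\cdot M_0]\circ Y-\nabla U[X\cdot M_0]\circ X}_{L^\infty}\leq C\zeta\kato{X\cdot M_0}\,.
\label{eq:stability}
\end{align}
In particular, given such an $X$, the strong solution $Y$ (with $g=0$) exists on all of $[0,T]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
While $\zeta<1/2$, the bounds \eqref{eq:stability} follow from \eqref{eq:vector:field} with $Z=Y\circ X^{-1}$ and $M=X\cdot M_0$. The matrix $W=\nabla Y(\nabla X)^{-1}$ solves $\p_tW=A_YW-WA_X$, where $A_X$ and $A_Y$ are the velocity gradients along the two flows. Hence $|\p_tW|\les\zeta\kato{X\cdot M_0}+\norm{\nabla f}_{L^\infty}+\norm{\nabla g}_{L^\infty}$, and we conclude by Gr\"onwall's inequality.
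\end{proof}

\section{Global existence for $\gamma\geq5/2$}
\label{sec:global}

For comparison with the blowup results, we give the Morrey space version of the theorems in~\cite{BFV,BKS,Tan}. The logarithmic argument is the one of~\cite{Tan}.

\begin{prop}[\bf Global existence in Morrey spaces]
\label{prop:global}
Let $\gamma\geq5/2$, and let $B_0$ be divergence free with $\norm{B_0\otimes B_0}_\theta<\infty$ for some $\theta>0$. Then $T_*=\infty$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Take $\sigma<\theta$ in Theorem~\ref{thm:local}. We have $|K(x)|\les\log(e+1/|x|)$. Splitting $K*M$ at the radius $(1+\norm{M}_\theta)^{-2/\theta}$ and using \eqref{eq:energy}, we obtain
\[
\norm{\nabla u(t)}_{L^\infty}\les(1+\norm{B_0}_{L^2}^2)\log(e+\norm{M(t)}_\theta)\les_{B_0}1+\int_0^t\norm{\nabla u}_{L^\infty}\,.
\]
Thus $\nabla u$ is bounded on bounded time intervals.
\end{proof}

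\section{Finite time blowup for $2<\gamma<5/2$}
\label{sec:blowup}

\begin{theorem}[\bf Blowup in a subcritical class]
\label{thm:main}
Let $2<\gamma<5/2$. There exist $\alpha\in(0,1)$ and a divergence free field $B_0\in L^2(\TT^3)\cap C^\infty(\TT^3\setminus\{0\})$ satisfying \eqref{eq:morrey}, such that the unique strong solution of \eqref{eq:MRE} has $T_*<\infty$. That is, $u\in L^\infty_{\rm loc}([0,T_*);C^{1,\alpha})$ and
\[
\int_0^{T_*}\norm{\nabla u(\cdot,t)}_{L^\infty}dt=\infty\,.
\]
\end{theorem}

\begin{remark}[\bf Consequence for smooth solutions]
The proof gives $C^\infty$ data $B_0^k$ with $\norm{(B_0^k-B_0)^{\otimes2}}_{\sigma+\alpha}\to0$. Their solutions exist on a common interval $[0,T]$, and $\int_0^T\norm{\nabla u^k}_{L^\infty}dt\to\infty$. These solutions are smooth. Indeed $\nabla^2u=K*\nabla(B\otimes B)$ with $K\in L^1$, so $\nabla B$ stays bounded as long as $\nabla u$ does, and the continuation criterion in~\cite[Section 2]{BFV} applies. Thus smooth solutions obey no global a priori estimate in terms of this subcritical norm.
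\end{remark}

\subsection{The strain at the origin}
\label{sec:strain}
This subsection is valid for all $1<\gamma<5/2$. Indices of coordinates are taken modulo $3$. A stress is {\em symmetric} if it is equivariant under the three reflections $x_i\mapsto-x_i$. By uniqueness, this property is preserved in time. The flow then fixes the origin and preserves each coordinate axis, and its gradient is diagonal on the axes. We identify diagonal matrices with vectors in $\RR^3$, and write
\[
\nabla X(0,t)=e^{D(t)}\,,\qquad D_1+D_2+D_3=0\,.
\]
We call $B_0$ {\em admissible} if it is smooth, divergence free, vanishes near the origin, and $B_0\otimes B_0$ is symmetric.

Let $h$ be the kernel of $(-\Delta)^{-\gamma-1}$ on $\RR^3$. It is a multiple of $|x|^{4-\sigma}$, or of $|x|^2\log|x|$ if $\sigma=2$. The stress $e_i\otimes e_i\,\delta_0$ induces the velocity $u_l=(\p_l\p_i-\delta_{li}\Delta)\p_ih$, so that $\p_lu_l=\p_l^2\p_i^2h$ for $l\neq i$. At the point $ye_j$, this derivative equals $c_\gamma|y|^{-\sigma}$ if $j\notin\{i,l\}$, and $c_\gamma(1-\sigma)|y|^{-\sigma}$ otherwise. Here
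\[
c_\gamma=\frac{\Gamma(5/2-\gamma)}{4^\gamma\pi^{3/2}\Gamma(\gamma+1)}>0\,,
\]
and we rescale time so that $c_\gamma=1$. Since $\div u=0$, we obtain
\begin{align}
K_0(ye_{i-1}):e_i\otimes e_i=|y|^{-\sigma}d_i\,,\qquad d_i=(\sigma-2)e_i+e_{i+1}+(1-\sigma)e_{i-1}\,.
\label{eq:d}
\end{align}
A {\em needle of type $i$} is a stress $E(y)dy\,e_i\otimes e_i$ carried by the axis $\{ye_{i-1}\}$, with $E\geq0$ even. Under the linear map $e^D$, the strain which it induces on its axis is multiplied by $e^{Q_i(D)}$, where
\[
Q_i(D)=2D_i-\sigma D_{i-1}\,.
\]
The first term is the stretching of the field, and the second is the motion along the axis. We have $Q_1+Q_2+Q_3=0$, and
\begin{align}
Q_i(d_i)=-\kappa\,,\quad Q_{i+1}(d_i)=\kappa'\,,\quad Q_{i+2}(d_i)=\kappa-\kappa'\,,\qquad
\kappa=4-\sigma-\sigma^2\,,\quad\kappa'=2+2\sigma-\sigma^2\,.
\label{eq:kappa}
\end{align}
For $0<\sigma\leq1$ we have $\kappa>0$, so that a needle opposes its own growth. We also have
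\begin{align}
2\kappa'-\kappa=\sigma(5-\sigma)>0\,,
\label{eq:gain}
\end{align}
which is the source of the amplification. Given a symmetric solution, we set
\[
I_i(t)=\int_0^te^{Q_i(D(t'))}dt'\,.
\]

\subsection{A self-similar needle}
In the rest of this section $0<\sigma<1$, so that a needle with bounded density is of Kato class. Put $p=1-\sigma$ and $q=4-2\sigma$, and note that $\kappa=q+\sigma p$. By \eqref{eq:d}, an isolated needle in $\RR^3$ evolves with deformation gradient $e^{\ell d_i}$ along its axis, where
\begin{align}
\p_s\ell(y,s)=\int_\RR\frac{E(y')e^{-q\ell(y',s)}}{|x(y,s)-x(y',s)|^\sigma}dy'\,,\qquad x(y,s)=\int_0^ye^{p\ell(y',s)}dy'\,,\qquad\ell(y,0)=0\,.
\label{eq:needle}
\end{align}

\begin{lemma}[\bf Overshoot]
\label{lem:profile}
There are numbers $c$ arbitrarily close to $2/\kappa$ with the following property. For some $\beta>0$ and some even $E\in C^1(\RR\setminus\{0\})$ with $0\leq E(y)\les|y|^{\sigma-1}\min(|y|^\beta,|y|^{-\beta})$, equation \eqref{eq:needle} has a global solution such that
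\[
\ell(0,s)=c\log(1+s)\,,\qquad0\leq\p_s\ell(y,s)\les(1+s)^{-1}\,.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
In Eulerian variables, the line density $\mathcal E$ solves
\[
\p_s\mathcal E+\p_x(v\mathcal E)=-qV\mathcal E\,,\qquad V=|x|^{-\sigma}*\mathcal E\,,\qquad v=p\int_0^xV\,,
\]
and $\ell$ is the time integral of $V$ along trajectories. For a large parameter $R$, we seek
\[
\mathcal E=(1+s)^{-1-Rp}E(y)\,,\qquad V=(1+s)^{-1}\VV(y)\,,\qquad y=x(1+s)^{-R}\,.
\]
For $y>0$ let $\bar\VV(y)$ be the mean of $\VV$ over $(0,y)$. The equation becomes
\[
\big((R-p\bar\VV)yE\big)'=(q\VV+R\sigma-1)E\,.
\]
Set $y=e^{R\xi}$, $n=(R-p\bar\VV)y^{1-\sigma}E$, and $m=Ry^{1-\sigma}E$. We must then solve
\begin{align}
\frac{dn}{d\xi}=n\,\frac{q\VV+\sigma p\bar\VV-1}{1-p\bar\VV/R}\,,\qquad m=\frac{n}{1-p\bar\VV/R}\,,\qquad
\VV(\xi)=\int m(\xi')k(R(\xi'-\xi))d\xi'\,,
\label{eq:profile}
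\end{align}
where $k(z)=|1-e^{-z}|^{-\sigma}+(1+e^{-z})^{-\sigma}$. The function $\bar\VV$ is given by the same integral with $\bar k(z)=\int_0^\infty k(z+z')e^{-z'}dz'$. Both $k-2\cdot\mathbf 1_{z>0}$ and $\bar k-2\cdot\mathbf 1_{z>0}$ are integrable against $e^{\sigma|z|/2}dz$.

Let $w(\xi)=\min(1,e^{-\xi})$ and fix a small $\delta>0$. Let $\mathcal S$ be the set of pairs of continuous functions with $|r_1|,|r_2|\leq\delta w$, equipped with locally uniform convergence. For $r\in\mathcal S$, solve
\[
n'=n(\kappa P-1+r_1)\,,\qquad P'=-2n(1+r_2)\,,\qquad(e^\xi n,P)\to(1,0)\ \mbox{ as }\xi\to+\infty\,.
\]
A contraction argument near $+\infty$ gives a unique solution, which depends continuously on $r$. Dividing the two equations and integrating in $P$, we find
\[
n=P\big(\tfrac12-\tfrac\kappa4P+\OO(\delta(1+P))\big)\,.
\]
Since $n>0$, the solution is global, and as $\xi\to-\infty$ the function $P$ increases to a limit $c=2/\kappa+\OO(\delta)$. By comparison with the case $r=0$, there is $\xi_0$ independent of $r$ such that $\kappa P\geq7/4$ for $\xi\leq\xi_0$. There we have $n'\geq n/2$. Thus, uniformly in $r$,
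\begin{align}
n\les\min(e^{\xi/2},e^{-\xi})\,,\qquad P\les w\,.
\label{eq:n:bound}
\end{align}

Now put $m=n(1+r_2)$, so that $P=2\int_\xi^\infty m$, and define $\VV$ and $\bar\VV$ by the integrals above. Since $w(\xi')\leq w(\xi)e^{|\xi-\xi'|}$, for $R\geq2/\sigma$ we have $|\VV-P|+|\bar\VV-P|\les w/R$. Therefore the functions
\[
\tilde r_2=\frac{p\bar\VV}{R-p\bar\VV}\,,\qquad\tilde r_1=(q\VV+\sigma p\bar\VV-1)(1+\tilde r_2)-(\kappa P-1)
\]
are $\OO(w/R)$, and $\tilde r\in\mathcal S$ once $R$ is large. The map $r\mapsto\tilde r$ is continuous, and its image is equicontinuous. By the Schauder--Tychonoff theorem it has a fixed point, which solves \eqref{eq:profile}. The bound on $E$, with $\beta=1/(2R)$, follows from \eqref{eq:n:bound}. Finally, $\VV$ is bounded and continuous on $\RR$, and its value at $y=0$ is $2\int m=c$.
\end{proof}

\subsection{Adding a needle to a solution}
Fix $c$ and $E$ as in Lemma~\ref{lem:profile}. A linear ambient flow acts on a needle only through the change of time $s=\mu I_i(t)$, where $\mu$ is the amplitude of the needle. This leads to the following statement, in which tildes refer to the new solution.

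\begin{prop}[\bf One reflection]
\label{prop:insert}
Let $B_0$ be admissible and vanish for $|x|<\rho\leq1$. Assume that $\kato{M_0}\leq1$, and that the solution exists on $[0,T]$ with $T\geq1$. Fix $i$ and $\mu\in(0,1]$. Let $L=\log(1+\mu I_i)$, and let
\[
\Lambda\geq1+\log T+L(T)+\int_0^T\kato{M}dt\,.
\]
For every $N\geq1$ there is an admissible field $b$, supported in $\{\rho'<|x|<\rho\}$ with $\rho'=\rho e^{-C_N\Lambda}$, such that the solution with datum $B_0+b$ exists on $[0,T]$ and
\begin{subequations}
\begin{align}
&\|\tilde D-D-cLd_i\|_{C^N([0,T])}\leq e^{-N\Lambda}\,,\label{eq:insert:a}\\
&\int_0^T\kato{\tilde M}dt\leq\int_0^T\kato{M}dt+CL(T)+1\,,\label{eq:insert:b}\\
&\kato{b\otimes b}\leq C\mu\,,\qquad\norm{b\otimes b}_{\sigma+\alpha}\leq C\mu(\rho')^{-\alpha}\quad\mbox{for }0\leq\alpha\leq1-\sigma\,.\label{eq:insert:c}
\end{align}
\end{subequations}
The constants depend only on $\sigma$ and $E$, and $C_N$ also on $N$.
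\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:insert}]
Write $j=i-1$. For a small $\epsilon$, let $r=\epsilon^2\rho$ and
\[
E_0(y)=\mu r^{\sigma-1}E(y/r)\,,\qquad E^\flat=E_0\mathbf 1_{\{\epsilon^3\rho<|y|<\epsilon\rho\}}\,.
\]
By Lemma~\ref{lem:profile},
\begin{align}
E_0\les\mu|y|^{\sigma-1}\,,\qquad|y|^{-\sigma}*E_0\les\mu\,,\qquad|y|^{-\sigma}*(E_0-E^\flat)\les\mu\epsilon^\beta\,.
\label{eq:E0}
\end{align}
We first add to $M_0$ the needle $\Min_0$ of type $i$ with density $E^\flat$, and then replace it by a smooth field.

{\bf Step 1: the reference solution.} For $\DD\colon\RR\to\RR^3$ define
\[
W[\DD,E_0](y)=\int E_0(y')e^{2\DD_i(y')}\Big|\int_{y'}^ye^{\DD_j}\Big|^{-\sigma}dy'\,.
\]
By \eqref{eq:needle}, the function $\DD^*(y,t)=D(t)+\ell(y/r,\mu I_i(t))d_i$ satisfies
\begin{align}
\p_t\DD^*=\p_tD+W[\DD^*,E_0]d_i\,,\qquad W[\DD^*,E_0]\les\p_tL\,,\qquad\DD^*(0,t)=D+cLd_i\,.
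\label{eq:reference}
\end{align}
Note that $|\DD^*|\les\Lambda$ and $\kato{M(t)}\leq e^{C\Lambda}$.

{\bf Step 2: the singular needle.} Let $Y$ be the strong solution with initial stress $M_0+\Min_0$. Write $\Mout=Y\cdot M_0$ and $\Min=Y\cdot\Min_0$. Set
\[
\nabla Y(ye_j,t)=e^{\DD(y,t)}\,,\qquad\zeta(t)=\sup_{|y|\leq\epsilon\rho}|\DD-\DD^*|\,.
\]
We work on the largest interval on which $\zeta\leq1$ and $\int_0^t\kato{\Mout}\leq3\Lambda$. The potential of a needle is largest on its axis, so \eqref{eq:reference} gives $\kato{\Min}\les\p_tL$. Hence $\nabla Y$ and its inverse are bounded by $e^{C\Lambda}$. Consequently $\Min$ is supported in $\{|x|\leq e^{C\Lambda}\epsilon\rho\}$ and has mass at most $e^{C\Lambda}(\epsilon\rho)^\sigma$, while $\Mout$ is supported in $\{|x|\geq\rho_1\}$ with $\rho_1=e^{-C\Lambda}\rho$.

Let $g$ be the product of $U[\Min]$ and a radial cutoff which vanishes for $|x|\leq\rho_1/4$ and equals $1$ for $|x|\geq\rho_1/2$. Since $U[\Min](0)=0$ and $H\in C^{1-\sigma}$, we have $\norm{\nabla g}_{L^\infty}\leq e^{C\Lambda}\epsilon^\sigma$. The flow of $U[\Mout]+g$ fixes the origin and agrees with $Y$ near the support of $M_0$. We may thus compare it with the old flow by Lemma~\ref{lem:stability}, and obtain
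\begin{align}
\kato{\Mout}\leq(1+e^{C\Lambda}\epsilon^\sigma)\kato{M}\,,\qquad|\nabla U[\Mout](0,t)-\p_tD|\leq e^{C\Lambda}\epsilon^\sigma\,.
\label{eq:outer}
\end{align}
By \eqref{eq:kernel}, $\nabla U[\Mout]$ varies by at most $e^{C\Lambda}\epsilon$ on $\{|x|\leq e^{C\Lambda}\epsilon\rho\}$. On this ball, the contribution of $K-K_0$ to $\nabla U[\Min]$ is controlled by the mass of $\Min$. From \eqref{eq:d} we deduce, for $|y|\leq\epsilon\rho$,
\[
\p_t\DD=\p_tD+W[\DD,E^\flat]d_i+\OO(e^{C\Lambda}\epsilon^\sigma)\,.
\]
Changing $\DD$ by $\zeta$ changes $W$ by a factor $e^{\OO(\zeta)}$. Together with \eqref{eq:E0} and \eqref{eq:reference}, this gives
\[
|\p_t(\DD-\DD^*)|\les\zeta\,\p_tL+e^{C\Lambda}(\epsilon^\sigma+\epsilon^\beta)\,.
\]
By Gr\"onwall's inequality, $\zeta\leq e^{C\Lambda}(\epsilon^\sigma+\epsilon^\beta)$. Given $N'$, we choose $\epsilon=e^{-C'\Lambda}$ with $C'=C'(N')$ large. Both bootstrap assumptions then improve, so that $Y$ exists on $[0,T]$. Moreover \eqref{eq:insert:b} holds with $1/2$ in place of $1$, and $|\DD(0,t)-D-cLd_i|\leq e^{-N'\Lambda}$.

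{\bf Step 3: smoothing.} Let $\phi_n$ be smooth even functions supported in $\{\epsilon^3\rho<|y|<\epsilon\rho\}$, with $\phi_n^2\leq E^\flat$ and $\phi_n^2\to E^\flat$ almost everywhere. Let $\psi_n(z)=n^{-1}\psi(z)\cos(nz_2)$, where $\psi\in C_c^\infty(\RR^2)$ is radial and $\int\psi^2=2$. Define
\[
b_n(x)=n\phi_n(x_j)\big(\p_2\psi_n\,e_i-\p_1\psi_n\,e_{i+1}\big)(nx_i,nx_{i+1})\,.
\]
For large $n$ this field is admissible, and $b_n\otimes b_n\rightharpoonup\Min_0$. Integrating first over the cross-section, we see that $\norm{b_n\otimes b_n}_1$ is bounded in $n$. By \eqref{eq:E0} we also obtain \eqref{eq:insert:c}, with $\rho'=\epsilon^3\rho/2$.

The bound on $\norm{\cdot}_1$ makes the singularity $|x-y|^{-\sigma}$ uniformly integrable, and $Y$ is $C^1$. Hence, uniformly on $[0,T]$,
\[
U[Y\cdot(b_n\otimes b_n)]\to U[\Min]\ \mbox{ in }C^1\,,\qquad\kato{Y\cdot(b_n\otimes b_n)}\to\kato{\Min}\,.
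\]
Thus $Y$ solves the equation for the datum $B_0+b_n$ up to an error $f$ which tends to zero in $C^1$. By Lemma~\ref{lem:stability}, the field $b=b_n$ with $n$ large gives a solution on $[0,T]$ which satisfies \eqref{eq:insert:b} and $|\tilde D-D-cLd_i|\leq2e^{-N'\Lambda}$.

By \eqref{eq:time:derivatives}, the $C^{N+1}$ norms of $\tilde D$, $D$, and $L$ are at most $e^{C(N)\Lambda}$, with $C(N)$ independent of $N'$. Interpolation gives \eqref{eq:insert:a} once $N'$ is large in terms of $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:induction}
We start from the zero solution and apply Proposition~\ref{prop:insert} repeatedly, cycling through the three types. We use the logarithmic time $\tau=\log t$, and from now on primes denote $\p_\tau$. For the solution at stage $k$ we set
\[
F^k=(f_1,f_2,f_3)\,,\qquad f_n(\tau)=Q_{k+n}(D(e^\tau))+\tau\,,\qquad J_n(\tau)=\int_{-\infty}^\tau e^{f_n}=I_{k+n}(e^\tau)\,.
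\]
Thus $f_1+f_2+f_3=3\tau$ and $F^0=(\tau,\tau,\tau)$. At stage $k$ we add a needle of type $k+1$ with some amplitude $\mu_k$. Let $\chi=\kappa c$ and $a=\kappa'c$. By \eqref{eq:kappa} and \eqref{eq:insert:a},
\begin{align}
F^{k+1}=\big(f_2+aL,\ f_3+(\chi-a)L,\ f_1-\chi L\big)+{\rm error}\,,\qquad L=\log(1+\mu_kJ_1)\,.
\label{eq:step}
\end{align}

\subsubsection{The linear recursion}
Once $\mu_kJ_1$ is large we expect $L'\approx f_1'$. The slopes $(F^k)'$ should then evolve by the linear map
\[
\mathsf A(v_1,v_2,v_3)=\big(v_2+av_1,\ v_3+(\chi-a)v_1,\ (1-\chi)v_1\big)\,.
\]
This map preserves the sum of the entries. On the plane where this sum vanishes, its eigenvalues are the roots of $x^2=(a-1)x+\chi-1$. We denote them by $\lambda$ and $-\omega$. If $c=2/\kappa$, then $\chi=2$, and $a>1$ by \eqref{eq:gain}. We may therefore fix $c$ in Lemma~\ref{lem:profile} so that
\[
a>1\,,\qquad\chi>1\,,\qquad\lambda>1\,,\qquad0<\omega<1\,.
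\]
We also fix a norm on that plane with $|\mathsf Av|\leq\lambda|v|$.

Let $v^k=\mathsf A^k(1,1,1)$ and $s_k=v_1^k$. Then $s_0=1$ and $s_1=1+a$, and for $k\geq1$
\[
s_{k+1}=(a-1)s_k+(\chi-1)s_{k-1}+3\,,\qquad v_3^k=(1-\chi)s_{k-1}\,.
\]
It follows that $s_k\geq1$, that $s_k\lambda^{-k}$ has a positive limit, and that $|v_3^k|/s_k\to\omega$ and $|v_2^k|/s_k\to1-\omega$.

\subsubsection{The parameters and the induction hypothesis}
Fix $\nu\in(1,\lambda)$, and let $\vartheta=1-1/\nu$. Choose a sequence with $g_0=1$ and $g_{k+1}\geq\nu g_k$, with equality for large $k$, such that
\begin{align}
\frac{|v_3^{k-2}|}{s_{k-2}}g_{k-2}+\frac{|v_2^{k-1}|}{s_{k-1}}g_{k-1}\leq(1-\vartheta)g_k\qquad(k\geq1)\,,
\label{eq:g}
\end{align}
where a term with a negative index is omitted. For large $k$ this holds because $\omega\nu^{-2}+(1-\omega)\nu^{-1}<\nu^{-1}$. For the finitely many other $k$ we take the ratios $g_{k+1}/g_k$ large.

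Four more parameters are chosen in the following order: $\delta$ small, $m\geq2$ large, $\eta$ small, and $G$ large. Constants $C$ and implicit constants are independent of $k$ and of all four, while $C_m$ may depend on $m$. Set
\[
G_k=Gg_k\,,\qquad\tau_0=0\,,\qquad\tau_{k+1}=\tau_k+G_k/s_k\,,\qquad l_k=G(\nu/\lambda)^k\,.
\]
Then $\tau_k$ increases to a limit $\tau_\infty\les G$. Moreover $\tau_\infty-\tau_k$ is comparable to $l_k$, and $s_kl_k$ is comparable to $G_k$. We let $T=e^{\tau_\infty}$, and define
\[
P^k=\lambda^{-k}\big((F^k)'-v^k\big)\,,\qquad Z_n=J_ne^{-f_n}\,,\qquad z_n^k=\log_+\big(s_kZ_n(\tau_k)\big)\,.
\]
The entries of $P^k$ sum to zero. The number $z_n^k$ measures how far $f_n(\tau_k)$ lies below the earlier values of $f_n$. We have $Z_n'=1-f_n'Z_n$ and $z_n^0=0$.

We construct admissible data $B_0^k$, with solutions on $[0,T]$, such that
\begin{subequations}
\begin{align}
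&|f_n(\tau)-\tau|\leq1-2^{-k}&&\mbox{for }\tau\leq0\,,\label{eq:H1}\\
&|P^k|\leq(1-\nu^{-k})\eta\,,\qquad|\p_\tau^mP^k|\leq\eta\,l_k^{-m}&&\mbox{on }[\tau_k,\tau_\infty]\,,\label{eq:H2}
\end{align}
and such that, in passing from stage $k$ to stage $k+1$,
\begin{align}
z_3^{k+1}\leq\frac\vartheta6G_k\,,\qquad z_{n-1}^{k+1}\leq z_n^k+\Big(\frac{|v_n^k|}{s_k}+\frac\vartheta6\Big)G_k\quad(n=2,3)\,.
\label{eq:H3}
\end{align}
\end{subequations}
The zero solution satisfies \eqref{eq:H1} and \eqref{eq:H2} with $k=0$. Assume that stages $0,\ldots,k$ have been constructed. By \eqref{eq:H3} for the earlier stages and by \eqref{eq:g},
\begin{align}
z_1^k\leq(1-\vartheta/2)G_k\,.
\label{eq:deficit}
\end{align}

\subsubsection{The amplitude of the next needle}
Write $s=s_k$ and $l=l_k$. On $[\tau_k,\tau_\infty]$ we have $f_1'=s(1+\pi)$, where $|\pi|\leq C\eta$. Define
\[
\tau^*=\tau_{k+1}-\delta G_k/s\,,\qquad\mu_k=1/J_1(\tau^*)\,.
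\]
For small $\delta$ and $\eta$, the function $f_1$ increases by at least $(1-\vartheta/4)G_k$ on $[\tau_k,\tau^*]$. From \eqref{eq:deficit} and the equation for $Z_1$ we deduce
\begin{align}
1/4\leq sZ_1\leq3\qquad\mbox{on }[\tau^*,\tau_\infty]\,.
\label{eq:Z}
\end{align}
Since $J_1=Z_1e^{f_1}$, it follows that $J_1(\tau^*)\geq\frac14e^{\vartheta G_k/4}J_1(\tau_k)$. By \eqref{eq:H1} we have $J_1(\tau_k)\geq1/e$, and so
\begin{align}
\mu_k\les e^{-\vartheta G_k/4}\,.
\label{eq:mu}
\end{align}
Next, $L\leq\log2$ for $\tau\leq\tau^*$, while $L'\leq1/Z_1\leq4s$ for $\tau\geq\tau^*$. Thus
\begin{align}
L(\tau_{k+1})\leq1+4\delta G_k\,,\qquad L(\tau_\infty)\les G_k\,.
\label{eq:L}
\end{align}

We sum \eqref{eq:insert:b} and \eqref{eq:insert:c} over the earlier stages, using \eqref{eq:mu} and \eqref{eq:L}. This gives $\kato{M_0^k}\leq1$ and $\int_0^T\kato{M^k}dt\les G_k$. Hence Proposition~\ref{prop:insert} applies with $\Lambda=CG_k$ and $N=m+2$. It produces a field $b_k$, and we set $B_0^{k+1}=B_0^k+b_k$. Since $\p_\tau=t\p_t$ and $T\leq e^\Lambda$, the error in \eqref{eq:step} and its first $m+1$ derivatives are at most $C_me^{-G_k}$.

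\subsubsection{Closing \eqref{eq:H1} and \eqref{eq:H3}}
For $\tau\leq0$ we have $L\leq e\mu_k$. Thus \eqref{eq:H1} at stage $k+1$ follows from \eqref{eq:step} and \eqref{eq:mu} when $G$ is large.

Before the needle is added, we have $sZ_1(\tau_{k+1})\leq3$ by \eqref{eq:Z}. For $n=2,3$, the bound \eqref{eq:H2} gives
\[
sZ_n(\tau_{k+1})\leq\big(e^{z_n^k}+G_k\big)\exp\big((|v_n^k|/s+C\eta)G_k\big)\,.
\]
By \eqref{eq:step} and \eqref{eq:L}, adding the needle changes each $f_n$ on $(-\infty,\tau_{k+1}]$ by at most $C(1+\delta G_k)$. It therefore changes $\log Z_n(\tau_{k+1})$ by at most twice this amount. Since $s_{k+1}\les s_k$, we obtain \eqref{eq:H3} for $\delta,\eta$ small and $G$ large.

\subsubsection{Closing \eqref{eq:H2}}
The function $1/L'=Z_1+\mu_k^{-1}e^{-f_1}$ solves the same linear equation as $Z_1$. Writing $s/L'=1+\zeta$, we find on $[\tau^*,\tau_\infty]$
\begin{align}
\zeta'=-s\big((1+\pi)\zeta+\pi\big)\,,\qquad\tfrac14\leq1+\zeta\leq6\,,\qquad L'-f_1'=\frac{\zeta'}{1+\zeta}\,.
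\label{eq:zeta}
\end{align}
By \eqref{eq:H2} we have $|\pi^{(m)}|\leq C\eta l^{-m}$, and by interpolation $|\pi^{(n)}|\leq C_m\eta l^{-n}$ for $0<n<m$. As $l^{-1}\leq s$, equation \eqref{eq:zeta} gives the rough bounds $|\zeta^{(n)}|\leq C_ms^n$ for $n\leq m$. For $n\geq1$ we also have
\[
(\zeta^{(n)})'+s(1+\pi)\zeta^{(n)}=-s\Big(\pi^{(n)}(1+\zeta)+\sum_{0<j<n}\binom nj\pi^{(j)}\zeta^{(n-j)}\Big)\,.
\]
Divide $[\tau^*,\tau_{k+1}]$ into $m+1$ equal parts, and estimate $\zeta,\zeta',\ldots,\zeta^{(m)}$ in turn, discarding one part each time. Across one part, the initial value of $\zeta^{(n)}$ is damped to $C_ms^ne^{-\delta G_k/(2m+2)}$. This is smaller than $\eta l^{-n}$ for large $G$, since $sl\les G_k$. On $[\tau_{k+1},\tau_\infty]$ we arrive at
\begin{align}
|\zeta|\leq C\eta\,,\qquad|\zeta^{(n)}|\leq C_m\eta l^{-n}\quad(0<n<m)\,,\qquad|\zeta^{(m)}|\leq(C+C_m\eta)\eta l^{-m}\,.
\label{eq:zeta:bounds}
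\end{align}

Differentiating \eqref{eq:step} yields
\[
P^{k+1}=\lambda^{-1}\mathsf AP^k+\lambda^{-k-1}(L'-f_1')(a,\chi-a,-\chi)+\lambda^{-k-1}{\rm error}'\,.
\]
By \eqref{eq:zeta} and \eqref{eq:zeta:bounds} we have $|L'-f_1'|\leq C_m\eta/l$, whence
\[
|P^{k+1}|\leq|P^k|+C_m\eta\nu^{-k}G^{-1}+C_me^{-G_k}\leq(1-\nu^{-k-1})\eta
\]
for large $G$. For the top derivative we write instead $L'-f_1'=s/(1+\zeta)-s(1+\pi)$. Once $C_m\eta\leq1$ and $G$ is large, this gives
\[
|\p_\tau^mP^{k+1}|\leq C_0\eta\,l_k^{-m}\,,
\]
where $C_0$ is {\em independent of $m$}. We choose $m$ so that $(\lambda/\nu)^m\geq C_0$. Then $C_0l_k^{-m}\leq l_{k+1}^{-m}$, and the induction is complete.

\subsubsection{The limiting datum}
The fields $b_k$ are supported in disjoint annuli $\{\rho_{k+1}<|x|<\rho_k\}$, with $\rho_0=1$ and $\log(\rho_k/\rho_{k+1})=C_N\Lambda$. Thus $\rho_k\to0$, and $\rho_{k+1}\geq e^{-C_mG_k}$. By \eqref{eq:insert:c} and \eqref{eq:mu},
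\[
\sum_k\norm{b_k\otimes b_k}_{\sigma+\alpha}\les\sum_ke^{(\alpha C_m-\vartheta/4)G_k}<\infty
\]
if $\alpha>0$ is small. Hence $B_0=\sum_kb_k$ is divergence free, is smooth away from the origin, and satisfies \eqref{eq:morrey}.

Suppose that its strong solution $X$ exists on $[0,T]$. Then $X$ solves the equation for the stress $M_0^k$, up to the error $f=U[X\cdot(M_0-M_0^k)]$. This error tends to $0$ in $C^1$, because $\kato{M_0-M_0^k}\les\sum_{n\geq k}\mu_n$. By Lemma~\ref{lem:stability}, the flows of the finite stages are bounded in $C^1$ on $[0,T]$, uniformly in $k$. But at stage $k$ we have
\[
I_{k+1}(T)\geq J_1(\tau^*)=1/\mu_k\to\infty\,,
\]
which is a contradiction. Therefore $T_*\leq T$, and the remaining assertions follow from Theorem~\ref{thm:local}.\qed

\section{Finite time blowup for $1<\gamma\leq2$}
\label{sec:critical}

When $\sigma\geq1$ a needle is no longer of Kato class. We replace it by a long sequence of weak bubbles. This costs us the control of the length scales, and with it the H\"older exponent.

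\begin{theorem}[\bf Blowup in the critical class]
\label{thm:critical}
Let $1<\gamma\leq2$. There is a divergence free field $B_0\in L^2(\TT^3)\cap C^\infty(\TT^3\setminus\{0\})$, with $B_0\otimes B_0$ of Kato class, such that $T_*<\infty$.
\end{theorem}

We use bubbles with field direction $e_i$, located near $\pm e_j$. For $j=i-1$ we set $(Q,d)=(Q_i,d_i)$. For $i=j=1$ the computation in Section~\ref{sec:strain} gives instead
\[
Q(D)=(2-\sigma)D_1\,,\qquad d=(\sigma-1)(2,-1,-1)\,.
\]
In both cases we let $\kappa=-Q(d)$ and $I(t)=\int_0^te^{Q(D)}$.

\begin{prop}[\bf A sequence of bubbles]
\label{prop:soft}
Let $B_0$ be admissible, with a solution on $[0,T]$. Assume that $\kappa\neq0$, and let $\theta>0$ satisfy $1+\kappa\theta I(T)/2>0$. For all $N$ and $\eps>0$ there is an admissible $b$, supported in $\{|x|<\eps\}$ and away from the support of $B_0$, such that $\kato{b\otimes b}\les\theta$, the solution with datum $B_0+b$ exists on $[0,T]$, and
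\[
\big\|\tilde D-D-\tfrac2\kappa\log(1+\tfrac\kappa2\theta I)\,d\big\|_{C^N([0,T])}\leq\eps\,.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:soft}]
The function $D^\theta=D+\frac2\kappa\log(1+\frac\kappa2\theta I)d$ solves the equation of Liouville type
\begin{align}
\p_\theta D^\theta(t)=d\int_0^te^{Q(D^\theta)}dt'\,,\qquad D^0=D\,,
\label{eq:liouville}
\end{align}
as one checks directly. Let $R$ exceed the $C^1$ norms of $D^{\theta'}$, $0\leq\theta'\leq\theta$, by one. Choose an admissible profile $\varphi$ on $\RR^3$, of unit $L^2$ norm, concentrated near $\pm e_j$, and with $\int\varphi\otimes\varphi$ close to $e_i\otimes e_i$. An oscillating stream function achieves this, as in Step 3 above. We can arrange that
\[
\Phi(D)=\big(K_0*(e^D\cdot(\varphi\otimes\varphi))\big)(0)
\]
is as close as we wish to $e^{Q(D)}d$ for $|D|\leq R$.

Consider any admissible solution with $\norm{D}_{C^1}\leq R$, and add to its datum the single bubble $h^{1/2}r^{1-\gamma}\varphi(x/r)$. Here $h$ is small in terms of $\varphi,R,T$, and $o(1)$ refers to the limit $r\to0$. We argue as in Step 2 above. As long as the flow gradient on the bubble stays close to $e^D$, its stress obeys $\kato{\Min}\leq C_\varphi h$, is supported at distance $\OO(r)$ from the origin, and has mass $\OO(r^\sigma)$. Its velocity thus tends to zero in $C^1$ away from the origin. By Lemma~\ref{lem:stability}, the old part of the solution changes by $o(1)$. Hence $\nabla u=\p_tD+\OO(h)+o(1)$ at distance $\OO(r)$ from the origin, and the flow gradient there is $e^D+\OO(h)+o(1)$. This closes the bootstrap and shows that
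\[
\p_t\tilde D=\p_tD+h\Phi(D)+\OO(h^2)+o(1)\,,
\]
where the constant in $\OO(h^2)$ depends only on $\varphi,R,T$.

Let $V_0(t)=\int|y|^{-\sigma}d|M(t)|$. Considering $|x|\geq r^{1/2}$ and $|x|\leq r^{1/2}$ separately, we also get
\begin{align}
\kato{\tilde M}\leq\max\big(\kato{M},V_0+C_\varphi h\big)+o(1)\,,\qquad\tilde V_0\leq V_0+C_Rh+o(1)\,,
\label{eq:soft:kato}
\end{align}
with $C_R$ independent of $\varphi$. At $t=0$ the constant $C_R$ may be taken universal.

We now add $n$ bubbles with $h=\theta/n$, each much smaller than the previous one. This is an Euler scheme for \eqref{eq:liouville}. Choosing first $\varphi$, then $n$, and then the radii, we make $\tilde D$ arbitrarily close to $D^\theta$ in $C^1$. By \eqref{eq:soft:kato}, $\sup_t\kato{\tilde M}$ stays bounded in this limit. Applied to the bubbles alone at $t=0$, the same bounds give $\kato{b\otimes b}\les\theta$. Closeness in $C^N$ follows from \eqref{eq:time:derivatives} and interpolation.
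\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
If $\sigma=1$, we repeat Section~\ref{sec:induction} with $c=2/\kappa$, using Proposition~\ref{prop:soft} with $\theta=2\mu_k/\kappa$ in place of Proposition~\ref{prop:insert}. The induction only requires the error bound in \eqref{eq:step}, and the final contradiction only requires $\sum_k\kato{b_k\otimes b_k}<\infty$.

If $\sigma>1$, one of the two kinds of bubbles reinforces the strain, as in~\cite{Elgindi,CMZ}. Indeed, $\kappa=-2(2-\sigma)(\sigma-1)<0$ for $i=j$ and $1<\sigma<2$, while $\kappa=4-\sigma-\sigma^2<0$ for $j=i-1$ and $\sigma\geq2$. Start from zero with $T=1$, and at stage $k$ take $\theta_k=1/(|\kappa|I^k(1))$. Passing from $D$ to $D^\theta$ replaces $I$ by $I/(1+\kappa\theta I/2)$, which doubles $I(1)$. We can thus ensure that $I^{k+1}(1)\geq\frac32I^k(1)$. Then $\sum_k\theta_k<\infty$ and $I^k(1)\to\infty$, and we conclude as at the end of Section~\ref{sec:induction}.

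In both cases $B_0\otimes B_0$ is of Kato class, being a limit of bounded stresses with respect to $\kato{\cdot}$.
\end{proof}

\section{Infinite time growth of $L^p$ norms for smooth data}
\label{sec:Lp}

We now use the two-and-a-half dimensional shear ansatz of~\cite[Section 6]{BFV}. For $\gamma=0$ it obeys a maximum principle. With a regularized constitutive law, a thin layer is dragged along by its neighbors, and the field in it can become very large.

\begin{theorem}[\bf No uniform bound above $L^2$]
\label{thm:Lp}
Let $\gamma>1/2$. There is a global $C^\infty$ solution of \eqref{eq:MRE}, with datum arbitrarily close in $C^\infty$ to the equilibrium $(0,0,\cos x_1)$, such that
\[
\limsup_{t\to\infty}\norm{B(\cdot,t)}_{L^p}=\infty\qquad\mbox{for every }p>2\,.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Let $V=V(x_2)\geq0$ be smooth, and let $\xi(x_2,t)$ solve
\[
\p_t\xi=(1-\p_2^2)^{-\gamma}\big(V(1-V\xi)\big)\,,\qquad\xi|_{t=0}=0\,.
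\]
This is a linear equation with a bounded generator on every $H^s(\TT)$, so $\xi$ is global and smooth. The fields
\[
B=\big(V,0,(1-V\xi)\cos x_1\big)\,,\qquad u=(0,0,-\p_t\xi\sin x_1)
\]
solve \eqref{eq:MRE}. Let $\norm{\cdot}$ be the norm of $H^\gamma(\TT)$, and let $\mathcal F(\xi)=\int_\TT(1-V\xi)^2$. Then $\p_t\xi=-\frac12\nabla\mathcal F(\xi)$. By convexity, $\frac d{dt}\norm{\xi-\zeta}^2\leq\mathcal F(\zeta)-\mathcal F(\xi)$ for any fixed $\zeta$. Since $\mathcal F$ decreases in time, we obtain
\begin{align}
\norm{\xi(t)}^2\leq2\pi t\,,\qquad\mathcal F(\xi(t))\leq\mathcal F(\zeta)+\norm{\zeta}^2/t\,.
\label{eq:convex}
\end{align}

We take $V=\sum_{n\geq1}\eps_nV_n$, where $0\leq V_n\in C_c^\infty(\Omega_n)$, $\Omega_n=[2^{-n},\frac32\,2^{-n}]$, and
\[
\int V_n=|\Omega_n|\,,\qquad\int V_n^2\leq2|\Omega_n|\,.
\]
Suppose that the terms with index less than $n$ have been chosen. Pick $\zeta_n'\in H^\gamma$ which vanishes on $\Omega_j$ for $j\geq n$, and which minimizes $\sum_{j<n}\int_{\Omega_j}(1-V\zeta)^2$ up to $|\Omega_n|/16$. Pick $\zeta_n''\in H^\gamma$ equal to $1/2$ on $\Omega_n$ and to $0$ on the other intervals. Let
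\[
R_n=16(\|\zeta_n'\|+\|\zeta_n''\|)^2/|\Omega_n|\,.
\]
Since $\gamma>1/2$, there is $l_n<|\Omega_n|$ such that any function of norm at most $(2\pi R_n)^{1/2}$ oscillates by at most $1/16$ on intervals of length $l_n$. Using thin spikes of small $L^2$ norm, choose $V_n$ whose $L^{2+1/n}$ norm exceeds $n$ on every subinterval of $\Omega_n$ of length $l_n$. Finally choose $\eps_n\leq1$ very small, and set $t_n=R_n/\eps_n^2$. The $\eps_n$ can be taken so small that $V$ is smooth and small, that $t_n\to\infty$, and, by the first bound in \eqref{eq:convex}, that
\[
2\sum_{j>n}\int_{\Omega_j}V|\xi(t_n)|\leq|\Omega_n|/16\qquad\mbox{for all }n\,.
\]

Apply \eqref{eq:convex} at time $t_n$ with $\zeta=\zeta_n'+\zeta_n''/\eps_n$. Since $\int_{\Omega_n}(1-V_n/2)^2\leq|\Omega_n|/2$, we get
\[
|\Omega_n|-2\int_{\Omega_n}V\xi(t_n)\leq\int_{\Omega_n}(1-V\xi(t_n))^2\leq\Big(\frac12+\frac3{16}\Big)|\Omega_n|\,.
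\]
Hence $\eps_n\xi(t_n)\geq1/8$ at some point of $\Omega_n$. As $\norm{\eps_n\xi(t_n)}^2\leq2\pi R_n$, we have $\eps_n\xi(t_n)\geq1/16$ on a subinterval of length $l_n$. Therefore $\norm{V\xi(t_n)}_{L^{2+1/n}}\geq n/16$, which proves the theorem.
\end{proof}

\section{Open problems}
\label{sec:open}

\subsection{More regular data}
The needles in Theorem~\ref{thm:main} are very thin, and the field in them is very large. Their thinness keeps the field aligned with a coordinate axis, so that it is not stretched again after the reflection. For bounded data the flow would have to produce this concentration by itself.
\begin{itemize}
\item[{\bf P1.}] For which $\gamma<5/2$ does blowup occur from bounded data, or from $C^\infty$ data?
\end{itemize}

\subsection{Two dimensions}
In two dimensions the trace free diagonal matrices form a line, on which no reflection is oblique. Our mechanism is therefore three dimensional.
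\begin{itemize}
\item[{\bf P2.}] Is the global existence threshold $\gamma=2$ on $\TT^2$ sharp in subcritical classes?
\end{itemize}

\subsection{The relaxed field}
By the spectral theorem, the solution in Theorem~\ref{thm:Lp} converges in $L^2$ to the bounded equilibrium $(V,0,\mathbf 1_{\{V=0\}}\cos x_1)$. Its concentrations are transient, and so the following form of Moffatt's question~\cite[Question Q3]{BFV} remains.
\begin{itemize}
\item[{\bf P3.}] Can a global smooth solution have a weak limit which lies in no $L^p$ with $p>2$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABC} L.~Alp\"oge, T.~Buckmaster, and M.~P.~Coiculescu. Finite-time singularity formation for the three-dimensional Euler equations. arXiv:2611.26772.

\bibitem{Arnold74} V.~I.~Arnold. The asymptotic Hopf invariant and its applications. {\em Selecta Math. Soviet.}, 5:327--345, 1986. Russian original 1974.

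\bibitem{ArnoldKhesin} V.~I.~Arnold and B.~A.~Khesin. {\em Topological Methods in Hydrodynamics}. Springer, 1998.

\bibitem{BKS} H.~Bae, H.~Kwon, and J.~Shin. Global solutions to Stokes-Magneto equations with fractional dissipations. arXiv:2310.03255.

\bibitem{BFV} R.~Beekie, S.~Friedlander, and V.~Vicol. On Moffatt's magnetic relaxation equations. {\em Comm. Math. Phys.}, 390:1311--1339, 2022.

\bibitem{BL} J.~Bourgain and D.~Li. Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces. {\em Invent. Math.}, 201:97--157, 2015.

\bibitem{Brenier} Y.~Brenier. Topology-preserving diffusion of divergence-free vector fields and magnetic relaxation. {\em Comm. Math. Phys.}, 330:757--770, 2014.

\bibitem{CL} G.~Ciampa and R.~Luc\`a. Magnetic relaxation for the MHD equations via the stable manifold method. arXiv:2607.21328.

\bibitem{CP} P.~Constantin and F.~Pasqualotto. Magnetic relaxation of a Voigt-MHD system. arXiv:2208.11109.

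\bibitem{CMZ} D.~C\'ordoba, L.~Mart\'inez-Zoroa, and F.~Zheng. Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\RR^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$. arXiv:2308.12197.

\bibitem{Dai} M.~Dai. Finite-time blowup for 2D unforced IPM. arXiv:2610.06712.

\bibitem{EM} D.~G.~Ebin and J.~Marsden. Groups of diffeomorphisms and the motion of an incompressible fluid. {\em Ann. of Math.}, 92:102--163, 1970.

\bibitem{Elgindi} T.~M.~Elgindi. Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\RR^3$. {\em Ann. of Math.}, 194:647--727, 2021.

\bibitem{KS} A.~Kiselev and V.~\v{S}ver\'ak. Small scale creation for solutions of the incompressible two-dimensional Euler equation. {\em Ann. of Math.}, 180:1205--1220, 2014.

\bibitem{Moffatt85} H.~K.~Moffatt. Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. Part 1. Fundamentals. {\em J. Fluid Mech.}, 159:359--378, 1985.

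\bibitem{Moffatt21} H.~K.~Moffatt. Some topological aspects of fluid dynamics. {\em J. Fluid Mech.}, 914:P1, 2021.

\bibitem{MN} S.~Mohammadkhani and H.~Q.~Nguyen. On Moffatt's magnetic relaxation for 2D and 2.5D flows. arXiv:2511.15501.

\bibitem{SW} E.~M.~Stein and G.~Weiss. {\em Introduction to Fourier Analysis on Euclidean Spaces}. Princeton University Press, 1971.

\bibitem{Tan} J.~Tan. Weak solutions of Moffatt's magnetic relaxation equations. arXiv:2311.18407.

\bibitem{Zheng} F.~Zheng. Finite-time blowup of the IPM equation from smooth initial data without forcing. arXiv:2610.06544.

\end{thebibliography}

\end{document}
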